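\documentclass[pre, amssymb, amsmath, nofootinbib, 10pt, twocolumn]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The Minimal Entropy Cost of Manifest Cycles in Nonequilibrium Steady States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cycles in a nonequilibrium steady state are called manifest when the distribution of the probability angular momentum is one-sided, and subtle when it is nearly symmetric. We determine exactly how one-sided it can be. For any stationary, continuous time Markov process with variables even under time reversal, the angular momentum measured over a lag $\tau$ has the wrong sign with probability at least $\frac12\erfc(\sqrt{\Sigma}/2)$, where $\Sigma$ is the mean entropy produced during $\tau$. The same holds for every observable that is odd under time reversal. For two Gaussian variables, the floor rises to $\frac12[1-\sqrt{\Sigma/(4+\Sigma)}]$, which decays only algebraically. Both bounds are optimal for every $\Sigma$. The first raises the entropy cost implied by the fluctuation theorem by a factor that tends to $\pi/2$ for subtle cycles and to $4$ for manifest ones. The method also yields the optimal uncertainty relation for arbitrary odd observables. Finally, a family of noisy rotors is shown to cross over smoothly between the two bounds, and to allow distributions with both a manifest and a subtle component.
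\end{abstract}

\maketitle

\section{Introduction}

A record of a system in thermal equilibrium has the same statistics whether it is read forwards or backwards. In a nonequilibrium steady state (NESS) this symmetry is lost, since probability circulates in configuration space \cite{ZS2007}. How plainly the circulation shows in the record varies enormously. Zia, Weiss, Mandal and Fox-Kemper \cite{ZWMF2016} proposed to judge it by the distribution $p(\mathcal{L})$ of the ``probability angular momentum.'' From examples, they identified \textit{manifest} cycles, for which $\mathcal{L}$ rarely changes sign, and \textit{subtle} ones, for which the two signs are almost equally likely. They left open which parameters control the outcome, whether the passage between the categories is abrupt, and whether one distribution can contain both. In this note, we find the exact limits on the one-sidedness of $p(\mathcal{L})$ and use them to address these questions.

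We consider a stationary Markov process $q(t)$ in continuous time, with all variables even under time reversal. It may be defined by a master equation with rates $W(q\to q')$, or by a Fokker-Planck equation (FPE)
\begin{equation}
\partial_t P=-\partial^\alpha K_\alpha,\qquad
K_\alpha=V_\alpha P-\partial^\beta\left(D_{\alpha\beta}P\right).
\end{equation}
Stationary quantities carry an asterisk, and $\langle\cdot\rangle$ is the average over stationary trajectories. In the two cases, the entropy production rate (with $k_B=1$) is
\begin{eqnarray}
\sigma&=&\sum_{q\neq q'}P^*(q)W(q\to q')
\ln\frac{P^*(q)W(q\to q')}{P^*(q')W(q'\to q)},\qquad
\label{eq:sigmaME}\\
\sigma&=&\int \mathrm{d}\vec{q}\;\vec{K}^*\cdot\mathbb{D}^{-1}\vec{K}^*/P^* ,
\label{eq:sigmaFP}
\end{eqnarray}
and we assume that it is finite. The observed quantities, $\vec{\xi}$, may be any functions of $q$. They need not be Markovian by themselves. Sampling two of them with lag $\tau$ gives
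\begin{equation}
\mathcal{L}\equiv\xi_1(0)\xi_2(\tau)-\xi_2(0)\xi_1(\tau).
\label{eq:L}
\end{equation}
Its mean is the antisymmetric correlation $\tilde{C}^*_{12}(\tau)$ of Ref.~\cite{ZWMF2016}, whose slope at $\tau=0$ is the mean angular momentum $L^*_{12}$. (The customary division of $\mathcal{L}$ by $\tau$ plays no role here.)

More generally, let $\mathcal{O}$ be any \textit{odd} observable, i.e., a functional of the trajectory on $[0,\tau]$ that changes sign when the trajectory is reversed. Besides $\mathcal{L}$, examples are winding angles and the stochastic area \cite{GNT2017,BMT2023}. We measure one-sidedness by the \textit{wrong-way fraction}
\begin{equation}
\epsilon\equiv\Prob(\mathcal{O}<0)+\tfrac12\Prob(\mathcal{O}=0).
\end{equation}
With the preferred sense of rotation counted as positive, subtle cycles have $\epsilon\simeq1/2$ and manifest ones have $\epsilon\ll1$. Our main result is that, for every such process, every odd observable and every lag,
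\begin{equation}
\epsilon\;\ge\;\epsilon_0(\Sigma)\equiv\frac12\erfc\left(\frac{\sqrt{\Sigma}}{2}\right),
\qquad \Sigma\equiv\sigma\tau .
\label{eq:main}
\end{equation}
If the four numbers in Eq.~(\ref{eq:L}) have a nondegenerate Gaussian distribution, as in any Linear Gaussian Model (LGM), then $\mathcal{L}$ obeys the stronger bound
\begin{equation}
\epsilon\;\ge\;\frac12\left[1-\sqrt{\frac{\Sigma}{4+\Sigma}}\,\right].
\label{eq:gauss2}
\end{equation}
Neither bound can be improved at any $\Sigma$, even if only $\mathcal{L}$ and planar diffusions are admitted. The closest earlier result is the error-dissipation relation \cite{RNDMJ2015,FED2022}
\begin{equation}
\Sigma\ge(1-2\epsilon)\ln\frac{1-\epsilon}{\epsilon},
\label{eq:FTbound}
\end{equation}
which follows from the fluctuation theorem alone. It allows $\epsilon$ to fall as $e^{-\Sigma}$, whereas the true limit is $\epsilon_0\simeq e^{-\Sigma/4}/\sqrt{\pi\Sigma}$. We prove the bounds in Sec.~\ref{sec:bounds} and their optimality for $\mathcal{L}$ in Sec.~\ref{sec:rotors}. Further comparisons are made in Sec.~\ref{sec:summary}.

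\section{Forward \textit{vs.} reversed trajectories; limits on the wrong-way fraction}
\label{sec:bounds}

Let $S$ be the logarithm of the ratio of the probability of a trajectory to that of its reverse. For the master equation, $S$ is the sum over all jumps of the logarithm in Eq.~(\ref{eq:sigmaME}). For the FPE, it is the Stratonovich integral $\int(\mathbb{D}^{-1}\vec{K}^*/P^*)\circ\mathrm{d}\vec{q}$. Apart from stationarity and the Markov property, we use only three standard facts \cite{LS1999,Seifert2012}.

(i) $S$ is odd. For any integrable functional $F$,
\begin{equation}
\langle F\rangle=\left\langle F^R e^{-S}\right\rangle ,
\label{eq:FT}
\end{equation}
where $F^R$ is $F$ evaluated on the reversed trajectory.

(ii) $S$ is additive over adjacent time intervals.

(iii) For an interval of length $t$, $\langle S\rangle=\sigma t$.

Equation~(\ref{eq:FT}) is the fluctuation theorem. It gives $\langle e^{-S}\rangle=1$ and $\langle|S|e^{-S}\rangle=\langle|S|\rangle<\infty$. Applied to $e^{-S/2}F$, it also gives
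\begin{equation}
\left\langle e^{-S/2}F\right\rangle=0\qquad\text{for odd }F,
\label{eq:odd}
\end{equation}
whenever the average exists.

Our tool is the generating function of $S$ on the line $\mathrm{Re}\,z=1/2$, where $1-z$ equals the complex conjugate $\bar z$. For an interval of length $t$ and real $k$, define
\begin{equation}
g_t(k)\equiv\left\langle e^{-zS}\right\rangle,\quad
z=\tfrac12+ik,\quad \kappa\equiv|z|^2=k^2+\tfrac14 .
\end{equation}
By Eq.~(\ref{eq:odd}), $g_t=\langle e^{-S/2}\cos kS\rangle$ is real. We claim that
\begin{equation}
g_\tau(k)\;\ge\;e^{-\kappa\Sigma}\qquad\text{for all real }k .
\label{eq:key}
\end{equation}
The right side is the value of $g_\tau$ for a Gaussian $S$ with mean $\Sigma$ and variance $2\Sigma$. The proof has two steps.

The first step compares an interval with its halves. For the interval $[0,t]$, let $\phi(q)\equiv\langle e^{-zS}\,|\,q(0)=q\rangle$. This function is square integrable with respect to $P^*$, since $\langle|e^{-zS}|^2\rangle=1$. For any bounded $f$, Eq.~(\ref{eq:FT}) and $1-z=\bar z$ give
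\begin{equation}
\left\langle f(q(t))\,e^{-zS}\right\rangle
=\left\langle f(q(0))\,e^{-\bar zS}\right\rangle
=\left\langle f\bar\phi\right\rangle .
\end{equation}
The last average is over $P^*$, which is also the distribution of $q(t)$. Therefore, conditioning on the \textit{final} state produces the conjugate function: $\langle e^{-zS}\,|\,q(t)=q\rangle=\bar\phi(q)$. Now take the interval $[0,2t]$ and condition on the state at its midpoint. By (ii), $e^{-zS}$ is a product of two factors, one from each half. By the Markov property they are conditionally independent, with conditional means $\bar\phi$ and $\phi$. Hence
\begin{equation}
g_{2t}=\left\langle|\phi|^2\right\rangle\ge\left|\langle\phi\rangle\right|^2=g_t^2 .
\label{eq:double}
\end{equation}
This is a reflection positivity argument of the kind used for lattice models \cite{FILS1978}. Here the reflection is supplied by the Lebowitz-Spohn symmetry $z\leftrightarrow1-z$ \cite{LS1999}.

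The second step controls short intervals. Insert $1=e^{-S/2}[\cosh(S/2)+\sinh(S/2)]$ into $\langle1\rangle$ and $\langle S\rangle$, and drop the odd terms by Eq.~(\ref{eq:odd}). The result is
\begin{eqnarray}
1-g_t&=&\left\langle e^{-S/2}\left[\cosh(S/2)-\cos kS\right]\right\rangle ,\\
\sigma t&=&\left\langle e^{-S/2}\,S\sinh(S/2)\right\rangle .
\end{eqnarray}
For every real $s$, we have
\begin{eqnarray}
\cosh\frac s2-1&=&\tanh\frac s4\,\sinh\frac s2\;\le\;\frac s4\sinh\frac s2 ,\\
1-\cos ks&\le&\frac{k^2s^2}{2}\;\le\;k^2s\sinh\frac s2 .
\end{eqnarray}
Adding these and averaging gives $g_t\ge1-\kappa\sigma t$. Now let $N$ be a power of $2$ that exceeds $\kappa\Sigma$. Repeated use of Eq.~(\ref{eq:double}) yields
\begin{equation}
g_\tau\ge\left(g_{\tau/N}\right)^N\ge\left(1-\kappa\Sigma/N\right)^N ,
\end{equation}
and $N\to\infty$ proves Eq.~(\ref{eq:key}).

To connect $g_\tau$ with $\epsilon$, let $F$ be the sign of $\mathcal{O}$ (zero if $\mathcal{O}=0$), so that $2\epsilon=1-\langle F\rangle$. Since $F$ is odd, Eq.~(\ref{eq:FT}) gives
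\begin{equation}
2\langle F\rangle=\left\langle F\left(1-e^{-S}\right)\right\rangle
\le\left\langle\left|1-e^{-S}\right|\right\rangle .
\end{equation}
With $|1-x|=1+x-2\min(1,x)$, this becomes
\begin{equation}
2\epsilon\ge\left\langle\min\left(1,e^{-S}\right)\right\rangle
=\left\langle e^{-S/2}e^{-|S|/2}\right\rangle .
\end{equation}
The essential point is that $e^{-|s|/2}=\int\mathrm{d}k\,e^{-iks}/(2\pi\kappa)$ has a \textit{positive} Fourier transform. The integral and the average converge absolutely and may be exchanged, so that
\begin{equation}
2\epsilon\;\ge\;\int_{-\infty}^{\infty}\frac{\mathrm{d}k}{2\pi\kappa}\,g_\tau(k).
\label{eq:rep}
\end{equation}
We may thus insert Eq.~(\ref{eq:key}) under the integral, and use
\begin{equation}
\int_{-\infty}^{\infty}\frac{\mathrm{d}k}{2\pi\kappa}\,e^{-\kappa\Sigma}=2\epsilon_0(\Sigma).
\label{eq:erfc}
\end{equation}
(Both sides equal $1$ at $\Sigma=0$ and have derivative $-e^{-\Sigma/4}/\sqrt{4\pi\Sigma}$.) This completes the proof of Eq.~(\ref{eq:main}).

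Equality holds for a particle on a ring with constant angular drift $\omega>0$ and diffusion constant $D$, when $\mathcal{O}$ is the accumulated angle $\Delta\theta$. Indeed, $S=\omega\Delta\theta/D$ is then Gaussian, with mean $\Sigma$ and variance $2\Sigma$. Thus, no network of states or choice of forces reveals the direction of time more reliably, at given $\sigma$ and $\tau$, than uniform drift. For a general process, choosing $\mathcal{O}=p(\mathcal{L})-p(-\mathcal{L})$ turns Eq.~(\ref{eq:main}) into a statement about the whole distribution:
\begin{equation}
\frac12\int\mathrm{d}\mathcal{L}\,\left|p(\mathcal{L})-p(-\mathcal{L})\right|
\le\erf\left(\frac{\sqrt{\sigma\tau}}{2}\right).
\label{eq:TV}
\end{equation}
In particular, \textit{every} NESS of our class is subtle at lags $\tau\ll1/\sigma$. The two categories have no meaning until the lag is specified.

The same method limits the ratio of mean to standard deviation, the diagnostic quoted in Ref.~\cite{ZWMF2016}. The usual thermodynamic uncertainty relation, $(\Delta\mathcal{O})^2/\langle\mathcal{O}\rangle^2\ge2/\Sigma$ \cite{BS2015,GHPE2016,HG2017}, is of no help here, since it concerns time-integrated currents and fails for $\mathcal{L}$.\footnote{On the ring, take $\vec{\xi}=(\cos\theta,\sin\theta)$ and $\omega\tau=\pi/2$. Then $\mathcal{L}=\sin\Delta\theta$ and $(\Delta\mathcal{L})^2/\langle\mathcal{L}\rangle^2=2\sinh^2(D\tau)$. For small $D\tau$, this is less than $2/\Sigma=8D\tau/\pi^2$.}
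Let $\mathcal{O}$ be odd and square integrable, and set $T\equiv\tanh(S/2)$, so that $1-T=e^{-S/2}/\cosh(S/2)$. Equation~(\ref{eq:odd}) gives $\langle\mathcal{O}\rangle=\langle\mathcal{O}T\rangle$ and, as a special case, $\langle T\rangle=\langle T^2\rangle$. The Cauchy-Schwarz inequality then gives $\langle\mathcal{O}\rangle^2\le\langle\mathcal{O}^2\rangle\langle T\rangle$. This much is familiar from work based on the fluctuation theorem \cite{MK2010,HV2019,TGGL2019}. But $1/\cosh(s/2)=\int\mathrm{d}k\,e^{-iks}/\cosh\pi k$ also has a positive transform, so Eq.~(\ref{eq:key}) bounds $1-\langle T\rangle$ from below. We obtain
\begin{equation}
\frac{(\Delta\mathcal{O})^2}{\langle\mathcal{O}^2\rangle}\;\ge\;
m(\Sigma)\equiv\int_{-\infty}^{\infty}\mathrm{d}k\,\frac{e^{-(k^2+1/4)\Sigma}}{\cosh\pi k}.
\label{eq:TUR}
\end{equation}
Here $m\simeq1-\Sigma/2$ for small $\Sigma$ and $m\simeq\sqrt{\pi/\Sigma}\,e^{-\Sigma/4}$ for large $\Sigma$. Every step is an equality for $\mathcal{O}=T$ on the ring. Hence Eq.~(\ref{eq:TUR}) is the best uncertainty relation that holds for all odd observables of these processes.

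We end this section with Gaussian systems, for which more can be said. Suppose that $n\ge2$ quantities are observed, and that the pair $(\vec{\xi}(0),\vec{\xi}(\tau))$ has a nondegenerate Gaussian distribution. Any number of other variables may be hidden. Let $\mathcal{O}$ be an odd function of this pair, and let $\nu$ be the largest even integer not exceeding $n$. We will show that
\begin{equation}
\epsilon\;\ge\;\Prob\left(t_\nu<-\sqrt{\Sigma/2}\right),
\label{eq:student}
\end{equation}
where $t_\nu$ is Student's variable with $\nu$ degrees of freedom.

Let $\hat S$ be the logarithm of the ratio of the density of the pair to that of the exchanged pair. For functions of the pair, Eq.~(\ref{eq:FT}) holds with $\hat S$ in place of $S$. This has two consequences. First, Eq.~(\ref{eq:rep}), which used only (i), holds with $g_\tau$ replaced by $\hat g\equiv\langle e^{-z\hat S}\rangle$. Second, $e^{-\hat S}$ is the conditional mean of $e^{-S}$ given the pair, so that Jensen's inequality gives $\langle\hat S\rangle\le\Sigma$.

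To compute $\hat g$, define
\begin{equation}
\vec{u}=\vec{\xi}(\tau)+\vec{\xi}(0)-2\langle\vec{\xi}\rangle,\qquad
\vec{v}=\vec{\xi}(\tau)-\vec{\xi}(0).
\end{equation}
Time reversal fixes $\vec{u}$ and flips $\vec{v}$. By stationarity, their cross covariance is
\begin{equation}
\langle u_\alpha v_\beta\rangle
=\left\langle\xi_\alpha(0)\xi_\beta(\tau)-\xi_\beta(0)\xi_\alpha(\tau)\right\rangle
=\tilde{C}^*_{\alpha\beta}(\tau).
\end{equation}
This matrix is antisymmetric, so its rank is even and at most $\nu$. Transform $\vec{u}$ and $\vec{v}$ separately to unit covariance, and then rotate each according to the singular value decomposition of the cross covariance. We obtain $n$ independent pairs $(u_j,v_j)$ of unit variance, whose correlation coefficients $\rho_j\in[0,1)$ vanish for $j>\nu$. Reversal still acts as $v_j\to-v_j$, so that
\begin{equation}
\hat S=\sum_{j=1}^{\nu}\frac{2\rho_ju_jv_j}{1-\rho_j^2},\quad
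\langle\hat S\rangle=\sum_{j=1}^{\nu}a_j,\quad
a_j\equiv\frac{2\rho_j^2}{1-\rho_j^2}.
\end{equation}
Each pair contributes to $\hat g$ the factor
\begin{eqnarray}
&&\int\frac{\mathrm{d}u\,\mathrm{d}v}{2\pi\sqrt{1-\rho^2}}
\exp\left[-\frac{u^2+v^2+4ik\rho uv}{2(1-\rho^2)}\right]\nonumber\\
&&\qquad=\sqrt{\frac{1-\rho^2}{1+4k^2\rho^2}}=(1+2\kappa a)^{-1/2}.
\end{eqnarray}
Since $\sum_ja_j\le\Sigma$, the inequality of arithmetic and geometric means gives
\begin{equation}
\hat g(k)\ge\left(1+2\kappa\Sigma/\nu\right)^{-\nu/2}
=\left\langle e^{-\kappa\Sigma Y_\nu}\right\rangle ,
\end{equation}
where $Y_\nu\equiv\chi^2_\nu/\nu$ is a chi-squared variable scaled to unit mean. By Eqs.~(\ref{eq:rep}) and (\ref{eq:erfc}),
\begin{equation}
\epsilon\ge\left\langle\epsilon_0(\Sigma Y_\nu)\right\rangle .
\label{eq:mix}
\end{equation}
With $Z$ an independent standard normal variable, the right side is $\Prob(Z<-\sqrt{\Sigma Y_\nu/2})$. As $t_\nu=Z/\sqrt{Y_\nu}$, this proves Eq.~(\ref{eq:student}). For $\nu=2$ we have $\Prob(t_2<-x)=\frac12[1-x/\sqrt{2+x^2}]$, which gives Eq.~(\ref{eq:gauss2}).

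For a two-variable LGM, with drift $\mathbb{A}\vec{\xi}$ and covariance $\mathbb{C}$, $\Sigma$ is simply related to the mean angular momentum. From Ref.~\cite{ZWMF2016}, $\vec{K}^*=(\mathbb{AC}+\mathbb{D})\mathbb{C}^{-1}\vec{\xi}P^*$ and $\mathbb{AC}+\mathbb{D}=L^*_{12}\mathbb{J}/2$, where $\mathbb{J}$ is the counterclockwise rotation by $90^\circ$. Using $\mathbb{J}^T\mathbb{D}^{-1}\mathbb{J}=\mathbb{D}/\det\mathbb{D}$ and $\tr(\mathbb{D}\mathbb{C}^{-1})=-\tr\mathbb{A}$ in Eq.~(\ref{eq:sigmaFP}), we find
\begin{equation}
\Sigma=\tau\left|\tr\mathbb{A}\right|\frac{(L^*_{12})^2}{4\det\mathbb{D}} .
\end{equation}
Thus the floor (\ref{eq:gauss2}) is set by the ratio of angular momentum to diffusion, together with the lag measured in relaxation times.

\section{Distributions of $\mathcal{L}$ for noisy rotors}
\label{sec:rotors}

The bound (\ref{eq:main}) was saturated by an accumulated angle, which requires the entire trajectory. We now show that $\mathcal{L}$, built from just two snapshots, comes arbitrarily close to it, and likewise to the Gaussian bounds. Consider a rotor in an even number $\nu$ of dimensions:
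\begin{equation}
\mathrm{d}\vec{\xi}=\left[-D\vec{\nabla}U+\omega\mathbb{J}\vec{\xi}\,\right]\mathrm{d}t
+\sqrt{2D}\,\mathrm{d}\vec{B}.
\label{eq:rotor}
\end{equation}
Here, $\vec{B}$ is a standard Brownian motion and $\mathbb{J}$ rotates each of $\nu/2$ coordinate planes by $90^\circ$. The potential $U$ is smooth and confining, and depends only on $r=|\vec{\xi}|$. Substitution in the FPE shows that
\begin{equation}
P^*\propto e^{-U},\quad \vec{K}^*=\omega\mathbb{J}\vec{\xi}P^*,\quad
\sigma=\omega^2\langle r^2\rangle/D .
\end{equation}
We take $\langle r^2\rangle$ and $\langle|\vec{\nabla}U|\rangle$ to be finite. The angular momentum, summed over the planes, is $\mathcal{L}=\mathbb{J}\vec{\xi}(0)\cdot\vec{\xi}(\tau)$. For $\nu=2$, this is Eq.~(\ref{eq:L}).

Fix $U$, $\tau$ and $\Sigma>0$, and let $D\to0$ with $\omega=\sqrt{\sigma D/\langle r^2\rangle}$. Physically, the lag becomes short compared with both the period and the relaxation time. Integrating Eq.~(\ref{eq:rotor}) and using stationarity, we have $\langle|\vec{\xi}(t)-\vec{\xi}(0)|\rangle=O(\sqrt{D})$, uniformly for $t\le\tau$. Using this estimate in the rotation term gives
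\begin{equation}
\vec{\xi}(\tau)-\vec{\xi}(0)=\omega\tau\mathbb{J}\vec{\xi}(0)+\sqrt{2D}\,\vec{B}(\tau)+\vec{R},
\end{equation}
with $\langle|\vec{R}|\rangle=O(D)$. Now take the scalar product with $(\omega/D)\mathbb{J}\vec{\xi}(0)$. Since $\omega/D=O(D^{-1/2})$, the contribution of $\vec{R}$ vanishes in probability. Since $\vec{B}$ is independent of $\vec{\xi}(0)$, the scaled angular momentum converges in distribution:
\begin{equation}
\frac{\omega\mathcal{L}}{D}\;\to\;\Sigma Y+\sqrt{2\Sigma Y}\,Z,
\qquad Y\equiv\frac{r^2}{\langle r^2\rangle}.
\label{eq:limit}
\end{equation}
Here, $r$ is drawn from $P^*$ and $Z$ is an independent standard normal variable. The limiting distribution has no atom at zero, so that
\begin{equation}
\epsilon\;\to\;\left\langle\epsilon_0(\Sigma Y)\right\rangle .
\label{eq:epsrotor}
\end{equation}

Optimality follows at once. For $U=r^2/2$, the rotor is an LGM and $Y=Y_\nu$. Then Eq.~(\ref{eq:epsrotor}) coincides with the right side of Eq.~(\ref{eq:mix}), so Eqs.~(\ref{eq:gauss2}) and (\ref{eq:student}) cannot be improved. (For odd $n$, append one independent variable in equilibrium.) If instead $U$ confines a planar rotor to an ever narrower annulus, then $Y\to1$ and $\epsilon\to\epsilon_0(\Sigma)$. So Eq.~(\ref{eq:main}) is optimal for $\mathcal{L}$ itself.

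These formulas also explain the large gap between the two bounds. A planar LGM spends a fraction of order $1/\Sigma$ of its time at $Y\lesssim1/\Sigma$, so close to the origin that noise decides the sign of $\mathcal{L}$. A limit cycle avoids this region. As a result, a small wrong-way fraction costs at least $\Sigma\simeq1/\epsilon$ in the former, while $\Sigma\simeq4\ln(1/\epsilon)$ can suffice in the latter.

A single familiar model connects the two extremes. For $\nu=2$ and $U=(r^2-\mu)^2/4$, the radial drift is $D(\mu-r^2)\vec{\xi}$, and Eq.~(\ref{eq:rotor}) is the noisy normal form of a Hopf bifurcation. The variable $x=r^2$ has a density proportional to $e^{-(x-\mu)^2/4}$ on $x>0$. Thus $Y$ becomes exponentially distributed, like $Y_2$, as $\mu\to-\infty$, and tends to $1$ as $\mu\to+\infty$. The density of $Y$ depends smoothly on $\mu$ and has a Gaussian tail, so Eq.~(\ref{eq:epsrotor}) may be differentiated in $\mu$ any number of times. At fixed $\Sigma$, the limiting $\epsilon$ therefore passes \textit{smoothly} from the floor (\ref{eq:gauss2}) to the floor (\ref{eq:main}), with no singularity at the bifurcation.

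Both types of behavior can also appear together. In the plane, choose $U=-\ln P^*$, where $P^*$ has weight $1-c$ in a narrow Gaussian at the origin and weight $c$ in a narrow annulus. This describes a fixed point coexisting with a limit cycle. By Eq.~(\ref{eq:limit}), $p(\mathcal{L})$ is then the sum of a nearly symmetric peak at zero and a displaced, nearly Gaussian peak. The latter is one-sided when $\Sigma/c\gg1$. As the two widths shrink, $Y$ takes only the values $0$ and $1/c$, and
\begin{equation}
\epsilon\to\frac{1-c}{2}+c\,\epsilon_0(\Sigma/c).
\end{equation}
As $c$ falls from $1$ to $0$, this passes through every value between $\epsilon_0(\Sigma)$ and $1/2$. Equation~(\ref{eq:main}) is thus the \textit{only} restriction that $\Sigma$ places on $\epsilon\le1/2$, up to limits. Large entropy production is necessary for manifest cycles, but no amount is sufficient.

\section{Summary and Outlook}
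\label{sec:summary}

We have found the least entropy production compatible with a given degree of one-sidedness in $p(\mathcal{L})$. For $\epsilon\le1/2$, inverting Eqs.~(\ref{eq:main}) and (\ref{eq:gauss2}) gives
\begin{eqnarray}
\sigma\tau&\ge&4\left[\erfc^{-1}(2\epsilon)\right]^2\quad\text{in general},
\label{eq:inv1}\\
\sigma\tau&\ge&\frac{(1-2\epsilon)^2}{\epsilon(1-\epsilon)}\quad\text{for two Gaussian variables}.\qquad
\label{eq:inv2}
\end{eqnarray}
Counting the signs of $\mathcal{L}$ in a time series therefore yields a lower bound on $\sigma$, however many variables are hidden. No better bound can be drawn from that count alone.

Several earlier lines of work come close to these results. The consequences of the fluctuation theorem for negative entropy production, and for errors in guessing the direction of time, were developed in Refs.~\cite{MK2010,RNDMJ2015,Salazar2021,FED2022}. The ratio of Eq.~(\ref{eq:inv1}) to the resulting bound (\ref{eq:FTbound}) tends to $\pi/2$ as $\epsilon\to1/2$ and to $4$ as $\epsilon\to0$. Similarly, the best uncertainty relation based on the fluctuation theorem \cite{MK2010,TGGL2019} has $1/\cosh^2x$, with $2x\tanh x=\Sigma$, in place of our $m(\Sigma)$. It decays as $4e^{-\Sigma}$. In both cases, our gain comes from the Markov property, through Eq.~(\ref{eq:double}).

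For time-integrated currents and $\tau\to\infty$, the exponent $\Sigma/4$ is implied by the parabolic bound on large deviations \cite{PBS2016,GHPE2016}. The corresponding finite-time bound on generating functions of a \textit{real} argument \cite{DS2018} contains the case $k=0$ of Eq.~(\ref{eq:key}). One may combine that case with the classical inequality $g_\tau(0)^2\le4\epsilon(1-\epsilon)$, recently applied to thermodynamic decision problems in Ref.~\cite{Hasegawa2026}, to obtain
\begin{equation}
\Sigma\ge-2\ln\left[4\epsilon(1-\epsilon)\right].
\label{eq:Bhat}
\end{equation}
This still falls short of Eq.~(\ref{eq:inv1}), by factors tending to $\pi/2$ and $2$. The sharp result needs the whole line $\mathrm{Re}\,z=1/2$, and to our knowledge Eq.~(\ref{eq:key}) is new for $k\neq0$. Table~\ref{tab} compares the four bounds.

\begin{table}
\caption{\label{tab}Lower bounds on $\Sigma=\sigma\tau$ at given wrong-way fraction, evaluated from the closed formulas. The first two follow from earlier work. The last two are the optimal values for general systems and for two Gaussian variables.}
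\begin{ruledtabular}
\begin{tabular}{lcccc}
$\epsilon$ & Eq.~(\ref{eq:FTbound}) & Eq.~(\ref{eq:Bhat}) & Eq.~(\ref{eq:inv1}) & Eq.~(\ref{eq:inv2})\\
\hline
0.4 & 0.081 & 0.082 & 0.128 & 0.167\\
0.1 & 1.76 & 2.04 & 3.28 & 7.11\\
0.01 & 4.50 & 6.46 & 10.8 & 97.0\\
0.001 & 6.89 & 11.0 & 19.1 & 997
\end{tabular}
\end{ruledtabular}
\end{table}

As for the angular momentum itself, Weiss \textit{et al.} \cite{WFMNZ2020} described the characteristic function of $\mathcal{L}$ in the LGM and showed that the mean never exceeds the standard deviation. Our results show that such a distribution can nevertheless be one-sided, and at what price. The mean $\tilde{C}^*_{12}(\tau)$, or its initial slope, has been bounded in terms of cycle affinities \cite{OIK2023,LP2023} and of entropy production \cite{Shiraishi2023,VVS2024,RMS2026,MZG2026}. Those bounds involve correlation functions and the range of the observables, and so complement a bound on signs. For $\mathcal{O}=\mathcal{L}$ and $\tau\to0$, Eq.~(\ref{eq:TUR}) reduces to the short-lag bound of Raux, Maier and Seifert \cite{RMS2026}.

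Some limitations should be kept in mind. Data may be sampled at discrete times, but the underlying dynamics must run in continuous time. A single step of a biased walk on a ring, with no waiting, saturates Eq.~(\ref{eq:FTbound}) and so escapes Eq.~(\ref{eq:main}). Variables that are odd under time reversal are also excluded, since Eq.~(\ref{eq:double}) would no longer involve a squared modulus. Lastly, the smooth crossover has been established only for the rotors of Sec.~\ref{sec:rotors}, in the limit described there.

Several questions remain. What replaces Eq.~(\ref{eq:main}) when inertia matters? Equation~(\ref{eq:TUR}) is optimal among all odd observables, but can it be tightened for $\mathcal{L}$ alone? How much more entropy must be spent if the number of states, or the rate of jumps, is limited? Answers would tell us how closely real chemical and biological oscillators can approach the minimal cost.

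\end{document}
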